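\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\unob}{\mathrm{unob}}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}

\title{Cobordisms of torus fibres and edges of tropical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
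We give simpler proofs of the two main theorems of Sheridan and Smith on
cylindrical Lagrangian cobordisms between the fibres of a nonsingular
Lagrangian torus fibration. Over a polarized tropical torus, divisibility of
the degree zero cobordism group follows from one three-term relation on an edge
of a tropical curve. Over a base with no tropical curve, triviality of
unobstructed cobordisms follows from a rank computation at the ends. The second
argument allows repeated ends and makes no assumption about tropicalization, so
it also proves their conjecture that the unobstructed cobordism group of fibres
over such a base is free.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Existence and non-existence theorems}

Lagrangian cobordism is a flexible relation when the cobordisms are
unconstrained, and a rigid one when they have a well-defined Floer theory
\cite{BC}. Sheridan and Smith \cite{SS} found both an abundance and an absence
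of cobordisms among the fibres of Lagrangian torus fibrations, and traced the
difference to tropical curves in the base.

Let $B$ be a closed oriented tropical affine manifold of dimension $n$, let
$X(B)=T^*B/T^*_\Z B$, and write $F_b$ for the fibre over $b\in B$. The group
$\Cob_\fib(X(B)/\C^*)$ is generated by the fibres. Its relations come from the
embedded graded Lagrangian cobordisms in $\C^*\times X(B)$ all of whose ends are
fibres. Admitting only unobstructed cobordisms gives the group
$\Cob^\unob_\fib(X(B)/\C^*)$. Section~\ref{sec:prelim} has the definitions.

The existence theorem is \cite[Theorem 1.2]{SS}.

\begin{thm}[= Corollary \ref{cor:div}]\label{thm:div}
If $B$ is a polarized tropical affine torus, then the homologically trivial
subgroup $\Cob_\fib(X(B)/\C^*)_{\hom}$ is divisible.
\end{thm}

The non-existence theorem is \cite[Theorem 1.3]{SS}, where the fibres in each
tuple are required to be pairwise distinct. We do not need that hypothesis.

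\begin{thm}[= Corollary \ref{cor:free}]\label{thm:none}
Let $B$ contain no non-empty tropical curve. If two tuples of fibres are the
ends of an unobstructed cylindrical cobordism, then they agree up to order.
Hence $\Cob^\unob_\fib(X(B)/\C^*)$ is the free abelian group on the points of
$B$.
\end{thm}

The last sentence is conjectured in \cite[\S5.8]{SS}.

\subsection{Cobordism and tropical linear equivalence}

We keep the plan of \cite{SS}, which is to pass in both directions between
cobordisms and tropical curves in $\R\times B$. The savings come from asking
less of those curves.

The proof of Theorem~\ref{thm:div} in \cite{SS} joins two general points of $B$
by a trivalent curve and divides in its Jacobian. This takes regular theta
divisors, a deformation argument, a density argument with isogenies, and the
tropical Abel--Jacobi theorem. We use none of these. A single edge of a single
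curve, with direction $u$, gives the relation
\begin{equation}\label{eq:three}
[F_{b-tu}]+[F_{b+tu}]=2[F_b]
\end{equation}
for small $t$, and by translation it holds at every $b$. Divisibility follows by
telescoping in $n$ independent directions. The curve need not be trivalent, so
the Voronoi decomposition can be used as it stands.

The proof of Theorem~\ref{thm:none} in \cite{SS} compactifies the support of the
family Floer sheaf over $\mathbb P^1$, and solves for it near an end by the
implicit function theorem, which needs distinct ends. It then takes global
irreducible components and a limit of tropical curves under perturbation of the
cobordism. It also assumes that analytic curves have balanced tropicalizations
\cite[\S5.3]{SS}. We work with the Floer modules in place of their supports.
Over an end of multiplicity $k$ the module is free of rank $k$ over the ring of
an annulus, and the group $\Ext^n$ discards the components of dimension greater
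than one. Ranks over annuli then serve as weights, and they are balanced because
the rank of a finite module is constant. This yields a homomorphism from
$\Cob^\unob_\fib(X(B)/\C^*)$ to the tropical Chow group for every $B$
(Theorem~\ref{thm:chow}).

\subsection{Earlier work}

Voronoi decompositions appear as theta divisors in \cite{MZ}, and the idea of
intersecting their translates is taken from \cite{SS}. The curve behind
\eqref{eq:three} is a case of the graph construction of \cite{AR}. Lagrangian
lifts of tropical curves are due to Mikhalkin and Matessi \cite{Mi,Ma}, and we
use the hyperk\"ahler rotation familiar from their work. For planar vertices of
higher valence see also \cite{Hi,Ha}. Mu\~niz-Brea \cite{MB} uses intersections
of tropical divisors to show that a filtration on a related group, defined with
immersed cobordisms, is finite.

Family Floer theory is due to Fukaya and Abouzaid \cite{Fu,Ab}, and its
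application to cobordisms, with the Morse--Bott model at the ends, to \cite{SS}.
The cancellation in Lemma~\ref{lem:ends} is a form of homological perturbation.
Polyhedrality and balancing of tropicalizations are known in much greater
generality than we need; see \cite{Gu,BPR,CLD,GJR}. We include a direct proof
for curves, in the spirit of Rabinoff's finiteness criterion \cite[\S9]{Ra} and
of Katz's derivation of balancing from intersection numbers \cite{Ka}.

No result of \cite{SS} is used. What we quote is standard affinoid algebra and
the foundations of Floer theory, stated in Sections~\ref{sec:affinoid}
and~\ref{sec:floer}.

\section{Cobordism preliminaries}\label{sec:prelim}

\subsection{Tropical affine manifolds and torus fibrations}

A \emph{tropical affine manifold} has an atlas with transition maps in
$\R^n\rtimes\mathrm{GL}(n,\Z)$. A chart $(x_j)$ on $B$ gives Darboux coordinates
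$(x_j,\theta_j)$ on $X(B)$, with $\theta_j\in\R/\Z$. A \emph{tropical affine
torus} is a quotient $\R^n/\Gamma$ by a lattice of translations. A
\emph{polarization} of it is a positive definite symmetric matrix $g$ with
$g\Gamma\subset\Z^n$.

We identify $\C^*$ with $X(\R)$, and put $\hat B=\R\times B$ and $m=n+1$. Thus
$\C^*\times X(B)=X(\hat B)$. The coordinate on the factor $\R$ is called $r$.

\subsection{Lagrangian cobordism}

A \emph{brane} is an oriented Lagrangian submanifold with a real lift of its
phase, measured by the standard complex volume form. Over a torus, or over $\R$
times a torus, this form is
\[
\eta=\textstyle\bigwedge_j\,(d\theta_j+i\,dx_j).
\]
Fibres have a natural brane structure of phase $0$. We orient radial lines in
$\C^*$ by increasing $r$ and give them phase $\pi/2$.

Let $\bL^-$ and $\bL^+$ be tuples of fibres with their natural brane structures,
repetitions being allowed. A \emph{cylindrical cobordism} between them is a
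properly embedded brane $V\subset\C^*\times X(B)$ which, outside a compact set,
is a union of products of distinct radial half-lines with the members of $\bL^-$
(for $r\ll0$) and of $\bL^+$ (for $r\gg0$). It imposes the relation that the two
tuples have the same sum.

The cobordism is \emph{unobstructed} if it comes with a tame almost complex
structure $J_V$ for which $V$ bounds no nonconstant holomorphic disc and meets
no nonconstant holomorphic sphere. Outside a compact set, $J_V$ is required to
be the direct sum of the standard structure on $\C^*$ and a family of structures
on $X(B)$, constant along each end.

\section{Tropical curves}

\subsection{Linear equivalence}

A \emph{tropical curve} is a properly embedded, locally finite graph without
isolated vertices, whose edges are straight, have rational directions, and carry
positive integer weights. The \emph{weighted direction} of an oriented edge is
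its weight times its primitive tangent vector. The curve must be
\emph{balanced}: at each vertex the outgoing weighted directions sum to zero.
We disregard bivalent vertices. A vertex is \emph{planar} if its edges span a
$2$-plane.

An \emph{effective linear equivalence} between $0$-cycles $\sum k_b^-\,b$ and
$\sum k_b^+\,b$ is a tropical curve in $\R\times B$ which, outside a compact set,
consists of the rays $\R_\pm\times\{b\}$ with weights $k_b^\pm$. The group
$\CH_0(B)$ is the free abelian group on the points of $B$ modulo these
equivalences. We call the direction of $\R$ \emph{vertical}.

\subsection{Non-existence of equivalences}

\begin{lem}\label{lem:project}
If $B$ contains no non-empty tropical curve, then effectively linearly
equivalent $0$-cycles are equal.
\end{lem}

\begin{proof}
An equivalence has finitely many non-vertical edges. Project them to $B$, along
with their weighted directions, subdividing at crossings and adding weights on
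overlaps. The result is balanced because projection is linear, so it is empty.
Thus all edges are vertical, and balancing makes the weight constant along each
line $\R\times\{b\}$.
\end{proof}

\subsection{Existence of equivalences}

In this subsection $B=\R^n/\Gamma$ is a torus with polarization $g$.

\begin{lem}\label{lem:voronoi}
There is a basis $u_1,\dots,u_n$ of $\R^n$ such that each $u_j$ is the weighted
direction of an edge of some tropical curve in $B$ whose vertices are planar.
\end{lem}

\begin{proof}
For $n=1$ take the curve $B$. For $n\ge2$, let $D$ be the union of the walls of
the Voronoi decomposition of $\Gamma$ for the metric $g$. To a crossing from the
cell of $\gamma$ to the cell of $\gamma'$, attach the integral covector
$\alpha=g(\gamma'-\gamma)$. It is conormal to the wall and positive on the
direction of crossing. These covectors sum to zero along any closed path.

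For generic $t_1,\dots,t_{n-1}\in\R^n$, all intersections of faces of the
translates $D+t_i$ are transverse. Put $C=\bigcap_i(D+t_i)$. A point of $C$ lies
in the interior of one face of each translate, and the codimensions of these
faces sum to at most $n$. There are therefore two cases.

If all the faces are walls, with covectors $\alpha_i$, then $C$ is locally a
line parallel to the cross product
$\alpha_1\times\dots\times\alpha_{n-1}\in\Z^n$. We take this vector, up to sign,
as its weighted direction.

Otherwise exactly one face, say the first, has codimension two. The other $n-2$
walls cut out a plane $\Pi$, and $C$ is locally $\Pi\cap(D+t_1)$, so we are at a
planar vertex. Up to a non-zero constant, the linear map
$\alpha\mapsto\alpha\times\alpha_2\times\dots\times\alpha_{n-1}$ is restriction
to $\Pi$ followed by a quarter turn. It therefore takes the covectors met on a
circuit of the vertex to weighted directions which all point outwards or all
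point inwards. They sum to zero, so $C$ is balanced. Being $\Gamma$-periodic,
$C$ descends to $B$.

A Voronoi cell is bounded, so it has $n$ walls with linearly independent
covectors $\beta_1,\dots,\beta_n$. Given $j$, choose the translations so that the
walls with index $i\ne j$ meet at an interior point of each. This is an open
condition, so the translations may be taken generic. Then $C$ has an edge
parallel to $\bigcap_{i\ne j}\ker\beta_i$. These $n$ directions are independent.
\end{proof}

\begin{prop}\label{prop:tent}
Let $u$ be one of the $u_j$. There is $t_0>0$ such that, for all $b\in B$ and
$0<t<t_0$, the cycles $(b-tu)+(b+tu)$ and $2\cdot b$ are related by an effective
linear equivalence whose vertices are planar.
\end{prop}

\begin{proof}
Take a curve from Lemma~\ref{lem:voronoi}, and $t_0$ so small that its edge in
direction $u$ has the segment $\{b_0+su:|s|\le t_0\}$ embedded in its interior,
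for some $b_0$. Translate $b_0$ to $b$, and place the curve in $\{0\}\times B$.
Replace the part $|s|\le t$ of the edge by the tent
\[
\{(t-|s|,\ b+su):|s|\le t\},
\]
whose sides have weighted directions $(\pm1,u)$. Attach a downward ray of weight
$1$ at each foot, and an upward ray of weight $2$ at the apex. The three new
vertices are planar, and they are balanced because
\[
(0,\pm u)+(1,\mp u)+(-1,0)=0,\qquad (-1,u)+(-1,-u)+(2,0)=0.\qedhere
\]
\end{proof}

\section{From curves to cobordisms}

\subsection{Lagrangian lifts}

\begin{prop}\label{prop:lift}
Let $B$ be a tropical affine torus. If an effective linear equivalence has only
planar vertices, then there is a cylindrical cobordism between the corresponding
tuples of fibres.
\end{prop}

\begin{proof}
We construct a Lagrangian $V\subset X(\hat B)$ on which $\im\eta$ is a volume
form. With the resulting orientation its phase lies in $(0,\pi)$, so $V$ is a
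brane. Since $\omega$ and $\eta$ are invariant under $\mathrm{SO}(m)$, we may
compute in any oriented orthonormal coordinates.

\emph{Edges.} Let an edge be parametrized as $p+su$, where $u$ is its weighted
direction. For any smooth function $c(s)\in\R/\Z$, the set
\begin{equation}\label{eq:edge}
\{(p+su,\theta):\langle\theta,u\rangle=c(s)\}
\end{equation}
is an embedded Lagrangian. If $u$ lies along the first axis, then $\im\eta$
restricts to the volume form $dx_1\wedge d\theta_2\wedge\dots\wedge d\theta_m$.

\emph{Vertices.} Put the vertex at the origin, with its edges in the
$(x_1,x_2)$-plane $\Pi$. Restriction of covectors to $\Pi$ is a torus bundle
$X(\hat B)|_\Pi\to X(\Pi)$. The preimage of a Lagrangian surface
$\Sigma\subset X(\Pi)$ is Lagrangian, and on it
\[
\im\eta=\kappa\wedge d\theta_3\wedge\dots\wedge d\theta_m,\qquad
\kappa=dx_1\wedge d\theta_2-dx_2\wedge d\theta_1 .
\]
In the complex coordinates $w_1=x_1+i\theta_2$ and $w_2=x_2-i\theta_1$, the form
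$\kappa$ is the K\"ahler form and $\omega=\pm\im(dw_1\wedge dw_2)$. So any smooth
complex curve $\Sigma$ is Lagrangian, with $\kappa$ as an area form. In this
complex structure $X(\Pi)\cong(\C^*)^2$, with characters
\[
\zeta^p=\exp 2\pi\bigl(\det(x,p)+i\langle\theta,p\rangle\bigr)
\qquad\text{for integral vectors }p\in\Pi.
\]

Let $v_1,\dots,v_k$ be the outgoing weighted directions in clockwise order. By
balancing, the sums $p_j=v_1+\dots+v_j$ are the vertices of a convex polygon,
with $p_k=p_0=0$. Take
\[
\Sigma=\{\zeta^{p_1}+\dots+\zeta^{p_{k-1}}=\mu\},
\]
where $|\mu|=1$ and $\mu$ is not one of the finitely many critical values of the
left side.

On $\Sigma$ the two largest of the $k$ terms have comparable moduli. So $x$
stays within bounded distance of the corner locus of $\max_j\det(x,p_j)$, which
is the union of the rays $\R_+v_j$. Along the $j$th ray, the terms indexed by
$p_{j-1}$ and $p_j$ dominate the others exponentially. The equation there reads
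$\zeta^{v_j}=e^{2\pi ic_j}+O(e^{-\epsilon|x|})$, with $c_j$ real and
$\epsilon>0$. Hence $\Sigma$ converges exponentially, with its derivatives, to
the cylinders $\{x\in\R_+v_j,\ \langle\theta,v_j\rangle=c_j\}$.

Over each cylinder, linear Darboux coordinates exhibit $\Sigma$ as the graph of
an exponentially decaying closed $1$-form. Its period must vanish, so it has an
exponentially decaying primitive. Cut this primitive off far out. Then $\Sigma$
agrees with the cylinders outside a compact set, and its tangent planes have
moved so little that $\kappa$ is still an area form. Finally shrink $\Sigma$ by a
dilation in $x$, which only rescales $\omega$ and $\kappa$. Outside an
arbitrarily small ball about the vertex, the preimage of $\Sigma$ now has the
form \eqref{eq:edge}, with $c$ constant on each edge.

\emph{Gluing.} Choose the balls to be disjoint and to meet only the adjacent
edges. Along each edge use \eqref{eq:edge}, with $c$ interpolating between the
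constants prescribed at its vertices. The resulting $V$ is embedded, because the
curve is. On a vertical ray of weight $k$ over $b$, make $c$ eventually
constant. The piece \eqref{eq:edge} is then the product of $F_b$ with $k$ radial
half-lines, and generic constants make all the half-lines distinct. On each of
these ends $V$ has phase $\pi/2$, which is the product brane structure.
\end{proof}

\subsection{Consequences for cobordisms}

\begin{cor}[= Theorem \ref{thm:div}]\label{cor:div}
For a polarized tropical affine torus $B$, the group
$\Cob_\fib(X(B)/\C^*)_{\hom}$ is divisible.
\end{cor}

\begin{proof}
Let $u$ be one of the $u_j$. Propositions~\ref{prop:tent} and~\ref{prop:lift}
give \eqref{eq:three} for all $b$ and all $|t|<t_0$. So the difference
$[F_{b+(l+1)tu}]-[F_{b+ltu}]$ is independent of $l\in\Z$. Consequently, for any
$s\in\R$ and any integer $N>|s|/t_0$,
\[
[F_{b+su}]-[F_b]=N\bigl([F_{b+su/N}]-[F_b]\bigr).
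\]
Every positive integer divides some such $N$, so the left side is divisible by
every positive integer within the homologically trivial subgroup. The fibres
share a homology class of infinite order, so that subgroup is generated by
differences of fibres. Since the $u_j$ span $\R^n$, each such difference is a sum
of $n$ elements of the form just treated.
\end{proof}

\section{From cobordisms to curves}

From now on $B$ is any closed oriented tropical affine manifold.

\subsection{Affinoid algebras}\label{sec:affinoid}

Let $\Lambda$ be the completed algebraic closure of the Novikov field
$\{\sum_j c_jq^{\lambda_j}: c_j\in\F_2,\ \lambda_j\to+\infty\}$. It has a
valuation $\val$ with value group $\R$, and a norm $e^{-\val}$. For a compact
polytope $P\subset\R^m$ with rational slopes, put
\[
A_P=\Bigl\{\sum_{a\in\Z^m}f_az^a:\ f_a\in\Lambda,\
\val f_a+\langle a,x\rangle\to\infty\text{ for every }x\in P\Bigr\}.
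\]
We write $A_x$ when $P=\{x\}$. An affine change of coordinates acts by a
monomial substitution, so these rings are defined for small polytopes in
$\hat B$. For $I\subset\R$ a compact interval or a point, $A_I$ denotes the
analogous ring in the single variable $z_1$. We use the following facts, for
which see \cite[Chapters 5--7]{BGR}, \cite[\S3.1]{EKL} and \cite{Ra}.

\begin{enumerate}
\item[(A1)] $A_P$ is a regular affinoid algebra of pure dimension $m$. Its
maximal ideals are the points $z\in(\Lambda^*)^m$ with $\val z\in P$. For
$P'\subset P$, the map $A_P\to A_{P'}$ is flat and induces isomorphisms of
completed local rings.
\item[(A2)] $A_I$ is a principal ideal domain. For $0\ne f\in A_I$ there is a
concave piecewise linear function on $I$ whose value at $\val z_1$ is
$\val f(z_1)$, for all but finitely many values of $\val z_1$. Its drop in slope
at an interior point $s$ is the number of zeros of $f$ of valuation $s$, counted
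with multiplicity.
\item[(A3)] A one-dimensional affinoid algebra is finite over a subalgebra
$\Lambda\langle t\rangle$. Each non-zero element of $\Lambda\langle t\rangle$ is a
polynomial times a unit of constant valuation.
\item[(A4)] An element of an affinoid algebra whose value at every maximal ideal
has norm less than $1$ is topologically nilpotent.
\end{enumerate}

\begin{defn}
A \emph{coherent family} on $\hat B$ is a choice of $A_x$-module $M_x$ for each
$x\in\hat B$, with the following property. Every point has a polytope
neighbourhood $P$ and a finite $A_P$-module $M$ such that
$M_x\cong M\otimes_{A_P}A_x$ for all $x\in P$. The family has \emph{dimension at
most one} if the supports of the modules $M$ do.
\end{defn}

No gluing data are required. By (A1), $M_x\ne0$ exactly when the support of $M$
contains a point of valuation $x$.

\subsection{Tropicalization}

In the next two lemmas, $N$ is a finite $A_P$-module whose support has dimension
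at most one.

\begin{lem}\label{lem:lines}
The set $\{x\in P:N_x\ne0\}$ lies in a finite union $G$ of lines with rational
directions.
\end{lem}

\begin{proof}
It is enough to consider the points of a one-dimensional component of the
support. By (A3), each $z_j$ satisfies a monic equation over
$\Lambda\langle t\rangle$ on that component. Moreover there is a finite non-empty
set $S\subset\Lambda$ such that the valuation of each non-zero coefficient is an
integral affine function of the numbers $\val(t-\sigma)$, $\sigma\in S$.

Discard the finitely many points with $t\in S$. At any other point, let
$\sigma_0\in S$ be nearest to $t$, and put $s=\val(t-\sigma_0)$. Then
$\val(t-\sigma)=\min(s,\val(\sigma_0-\sigma))$ for all $\sigma\in S$. Two of the
non-zero terms in the equation for $z_j$ must have equal valuation. So
$\val z_j$ is given by one of finitely many affine functions of $s$ with
rational slope.
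\end{proof}

Call a box $I\times Q\subset P$, in some tropical affine coordinates,
\emph{adapted} if $G$ does not meet $I\times\partial Q$. Here $I$ is an interval
and $Q$ is a product of $n$ intervals.

\begin{lem}\label{lem:finite}
For an adapted box, $N'=N\otimes A_{I\times Q}$ is a finite $A_I$-module. For all
but finitely many $\lambda$ with $\val\lambda\in I$,
\begin{equation}\label{eq:count}
\rank_{A_I}N'=\sum_{x\in\{\val\lambda\}\times Q}\dim_\Lambda N_x/(z_1-\lambda)N_x.
\end{equation}
\end{lem}

\begin{proof}
Write $Q=\prod_{j\ge2}[a_j,b_j]$ and $R=A_{I\times Q}/\Ann N'$. Sending variables
$y_1,\dots,y_{2n}$ to the elements $q^{-a_j}z_j$ and $q^{b_j}z_j^{-1}$ gives a
surjection $A_I\langle y_1,\dots,y_{2n}\rangle\to R$. Since the box is adapted,
each $y_i$ has norm less than $1$ at every maximal ideal of $R$. By (A4) there is
an $l$ such that each $y_i^l$ has the same image as a series of norm at most
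$\frac12$. Substituting these series repeatedly is a convergent process. It
shows that $R$ is spanned over $A_I$ by the monomials with all exponents below
$l$. Hence $N'$ is finite over $A_I$.

By (A2), its rank equals $\dim N'/(z_1-\lambda)N'$ for all but finitely many
$\lambda$. This finite-dimensional module is the direct sum of its
localizations. Grouping them by valuation and using (A1) gives
\eqref{eq:count}.
\end{proof}

\begin{prop}\label{prop:trop}
A coherent family $(N_x)$ of dimension at most one determines a tropical curve
$C\subset\{x:N_x\ne0\}$, possibly empty, with the following property. Suppose
that near $x$ the family vanishes off the line through $x$ parallel to the first
axis, and that $N_x$ is finite over $A_{\{x_1\}}$. Then the weight of $C$ at $x$
is the rank of $N_x$ over $A_{\{x_1\}}$, weight zero meaning that $x\notin C$.
\end{prop}

\begin{proof}
We work in the interior of a polytope $P$, and regard $G$ as a graph. Let $x\in G$
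and let $a$ be a primitive integral covector which annihilates no edge at $x$.
In coordinates whose first member is $a$, the point $x$ is interior to
arbitrarily small adapted boxes: choose $Q$ small, and then $I$ much smaller.

If $x$ is interior to an edge $E$, the sum in \eqref{eq:count} has a single
term. So, for $\val\lambda=\langle a,x\rangle$, the number
$\dim N_x/(z^a-\lambda)N_x$ takes one value for all but finitely many $\lambda$.
That value is locally constant in $x$, and we call it $\nu_a(E)$. If $x$ is a
vertex, with outgoing primitive directions $u_E$, we apply \eqref{eq:count} with
$\val\lambda$ on either side of $\langle a,x\rangle$ and find
\begin{equation}\label{eq:conserve}
\sum_{\langle a,u_E\rangle>0}\nu_a(E)=\sum_{\langle a,u_E\rangle<0}\nu_a(E).
\end{equation}

We claim that each edge has an integer $w_E\ge0$ with
\begin{equation}\label{eq:linear}
\nu_a(E)=w_E\,|\langle a,u_E\rangle|
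\qquad\text{whenever }\langle a,u_E\rangle\ne0.
\end{equation}
Choose coordinates in which $u_E$ is the first basis vector, and a small adapted
box about a point $x=(x_1,x')$ of $E$. Let $w_E$ be the rank of $N'$ over $A_I$.
Take $\lambda$ generic of valuation $\langle a,x\rangle$. The $A_I$-torsion of
$N'$ is finite-dimensional, so $z^a-\lambda$ is invertible on it. We may
therefore divide by the torsion and assume that $N'$ is free.

Put $f=\det(z^a-\lambda)\in A_I$. On the fibre of $N'$ at a point $z_1$ of
valuation $s$, the eigenvalues of $z^a$ are its values at points of the support.
They all have valuation $\langle a,(s,x')\rangle$. Thus
\[
\val f(z_1)=w_E\min\bigl(\langle a,(s,x')\rangle,\ \val\lambda\bigr)
\qquad\text{for }s\ne x_1 .
\]
By (A2), $f$ has $w_E|\langle a,u_E\rangle|$ zeros. By Smith normal form this is
the dimension of the cokernel of $z^a-\lambda$. The cokernel is supported over
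$x$, so its dimension is $\nu_a(E)$. This proves \eqref{eq:linear}.

Together, \eqref{eq:conserve} and \eqref{eq:linear} say that
$\langle a,\sum_Ew_Eu_E\rangle=0$ for every primitive $a$ outside finitely many
hyperplanes. Hence $\sum_E w_Eu_E=0$, and the edges of positive weight form a
tropical curve. By \eqref{eq:linear}, the weight at a general point $x$ of an
edge is determined by the isomorphism class of $N_x$. So the local curves are
independent of all choices and agree on overlaps. For the final assertion, take
$G$ to be the given line and $z^a=z_1$.
\end{proof}

\subsection{Floer theory for cobordisms}\label{sec:floer}

Fix an unobstructed cobordism $V$, and let $F_x\subset X(\hat B)$ be the fibre
over $x\in\hat B$. Spheres, and discs with boundary on $F_x$, have zero area, as
one sees by lifting them to the covering space $T^*\hat B$. A class
$a\in H_1(F_x;\Z)$ is an integral covector at $x$. Sending it to
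$[a]=q^{-\langle a,x\rangle}z^a$ defines a rank one local system on $F_x$ over
$A_x$, whose holonomies have norm one. Let $HF^*(F_x,V)$ be Floer cohomology with
these coefficients.

We use two standard facts; see \cite[\S3]{Ab} and \cite[\S3]{Se}, with
\cite[\S4.2]{BC} for compactness in the presence of ends and \cite{Po} for clean
intersections. Their proofs use only that the coefficient ring is complete and
that the holonomies have norm one.

\begin{enumerate}
\item[(F1)] If $F_x$ is transverse to $V$, then $HF^*(F_x,V)$ is the cohomology
of the free $A_x$-module on $F_x\cap V$. The matrix coefficients of the
differential are the convergent sums $\sum_uq^{E(u)}[\partial u]$ over rigid
strips, for a generic tame path $J_t$ starting at $J_V$. Here $E(u)$ is the area,
and the boundary on $F_x$ is closed up by reference paths. The cohomology is
independent of $J_t$. It is unchanged by compactly supported Hamiltonian
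isotopies of $(V,J_V)$, and by compactly supported deformations of $J_V$ which
keep $V$ unobstructed.
\item[(F2)] If the intersection is clean, then $HF^*(F_x,V)$ is computed by the
Morse cochains of $F_x\cap V$, each component being shifted by its Maslov index,
with differential $d=d_0+\delta$. Here $d_0$ is the Morse differential twisted by
the local system. The term $\delta$ counts configurations containing a
nonconstant strip, and so has norm less than $1$.
\end{enumerate}

The next lemma is Fukaya's trick \cite{Fu,Ab}.

\begin{lem}\label{lem:coherent}
For each $i$, the modules $HF^i(F_x,V)$ form a coherent family.
\end{lem}

\begin{proof}
Work in a chart centred at a given point, and assume by (F1) that $V$ is
transverse to $F_0$. Near $F_0$, choose a connection on the fibration for which
$V$ is horizontal. Lift the constant vector field $x$ horizontally, cut it off
away from $F_0$, and let $\phi_x$ be its time-one flow. For $x$ in a small
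polytope neighbourhood $P$ of $0$, this diffeomorphism preserves $V$, takes $F_0$
to $F_x$, and is so $C^1$-close to the identity that $(\phi_x)_*J_t$ is tame.

The structures $(\phi_{sx})_*J_V$, $0\le s\le1$, all keep $V$ unobstructed. So we
may compute $HF^*(F_x,V)$ using $(\phi_x)_*J_t$, whose rigid strips are the
$\phi_x\circ u$ for $u$ a rigid strip for $F_0$. If $u$ joins $p$ to $p'$, then
Stokes' theorem gives
\[
E(\phi_x\circ u)=E(u)+\langle\partial u,x\rangle+h_x(p')-h_x(p),
\]
with $\partial u$ suitably oriented and $h_x$ a function on $F_0\cap V$. After
the generators are rescaled by powers of $q$, the matrix coefficients become
$\sum_uq^{E(u)}z^{\partial u}$, independently of $x$. These series converge in
$A_x$ for every $x\in P$, so they lie in $A_P$. They define a finite free complex
over $A_P$ whose restriction to each $x\in P$ computes $HF^*(F_x,V)$. By
flatness, restriction commutes with cohomology.
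\end{proof}

\subsection{Floer cohomology at the ends}

Let $k_b^\pm$ be the multiplicity of $F_b$ in $\bL^\pm$. For $x=(r,b)$ with
$\pm r\gg0$, the intersection $F_x\cap V$ is clean and consists of $k_b^\pm$
copies of $F_b$. All copies, at both ends, have the same Maslov index, which we
normalize to be zero. We take $r$ as the first coordinate.

\begin{lem}\label{lem:ends}
For such $x$, the module $HF^n(F_x,V)$ is free of rank $k_b^\pm$ over $A_{\{r\}}$.
\end{lem}

\begin{proof}
Centre the chart on $B$ at $b$, and apply (F2) with a product Morse function on
each torus. Let $K$ be the sum of $k_b^\pm$ copies of the Koszul complex of
$z_2-1,\dots,z_m-1$ over $\F_2[z_2^{\pm1},\dots,z_m^{\pm1}]$. The complex with
differential $d_0$ is then $\widehat K$, where a hat denotes the completed tensor
product with $A_{\{r\}}$ over $\F_2$.

Each Koszul complex has cohomology $\F_2$, in degree $n$. So there is a splitting
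of graded vector spaces $K=H\oplus W\oplus d_0W$, where $d_0$ is injective on $W$
and $H$ has dimension $k_b^\pm$ and lies in degree $n$. The $A_{\{r\}}$-linear map
\[
\widehat H\oplus\widehat W\oplus\widehat W\to\widehat K,\qquad
(h,e,e')\mapsto h+e+de'
\]
becomes an isometric isomorphism if $d$ is replaced by $d_0$. Since
$\|\delta\|<1$, it is itself an isomorphism. Hence $\widehat W\oplus d\widehat W$
is an acyclic subcomplex of $(\widehat K,d)$. The quotient is $\widehat H$, which
is concentrated in degree $n$.
\end{proof}

\subsection{Conclusions}

\begin{thm}\label{thm:chow}
If $V$ is an unobstructed cylindrical cobordism between tuples of fibres, then
the cycles $\sum k_b^-\,b$ and $\sum k_b^+\,b$ are effectively linearly
equivalent. Thus $[F_b]\mapsto[b]$ defines a homomorphism
$\Cob_\fib^\unob(X(B)/\C^*)\to\CH_0(B)$.
\end{thm}

\begin{proof}
Put
\[
M_x=HF^n(F_x,V),\qquad N_x=\Ext^n_{A_x}(M_x,A_x).
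\]
Since $\Ext$ commutes with flat base change, Lemma~\ref{lem:coherent} shows that
$(N_x)$ is a coherent family. Over a regular ring, $\Ext^n$ vanishes at primes of
height less than $n$. Our rings have dimension $n+1$, so the family has dimension
at most one. Let $C$ be its curve, given by Proposition~\ref{prop:trop}.

Let $x=(r,b)$ with $\pm r\gg0$. If $k_b^\pm=0$, then $F_x$ misses $V$ and
$N_x=0$. Otherwise Lemma~\ref{lem:ends} shows that $M_x$ is finite over
$A_{\{r\}}$. So is the ring $A_x/\Ann M_x$, which acts faithfully on $M_x$, and
hence so is $N_x$. The ranks of $M_x$ and $N_x$ are determined by their lengths
at the primes $\mathfrak p\supset\Ann M_x$ of height $n$. These lengths agree.
Indeed, over the $n$-dimensional regular local ring $(A_x)_{\mathfrak p}$, the
functor $\Ext^n(-,(A_x)_{\mathfrak p})$ is exact on modules of finite length and
takes the residue field to itself. Thus $N_x$ has rank $k_b^\pm$.

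By Proposition~\ref{prop:trop}, outside a compact set $C$ consists of the rays
$\R_\pm\times\{b\}$ with weights $k_b^\pm$.
\end{proof}

With Lemma~\ref{lem:project}, this gives:

\begin{cor}[= Theorem \ref{thm:none}]\label{cor:free}
If $B$ contains no non-empty tropical curve, then every unobstructed cylindrical
cobordism between tuples of fibres has $k_b^-=k_b^+$ for all $b$. In particular,
$\Cob^\unob_\fib(X(B)/\C^*)$ is free on the points of $B$.\qed
\end{cor}

\begin{rmk}
One may also let the ends carry shifted fibres $F_b[i]$, counted with sign
$(-1)^i$. The quotient $\widehat H$ in Lemma~\ref{lem:ends} is then a finite free
complex over $A_{\{r\}}$, whose Euler characteristic is $(-1)^n$ times the signed
multiplicity. The proof of Theorem~\ref{thm:chow}, applied to each $HF^i$, gives
equivalences whose alternating sum is the relation imposed by $V$. So the
homomorphism and the freeness statement hold with this convention too.
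\end{rmk}

\end{document}
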